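\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Abol}{{\stackrel{\circ}{A}}{}}
\newcommand{\jw}{{\stackrel{\bullet}{\jmath}}{}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\half}{{\textstyle\frac12}}

\begin{document}
\noindent
{\Large \bf All the Energy Densities of Teleparallel Gravity}
\vskip 0.8cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Once inertia has been separated from gravitation, teleparallel gravity
provides a tensorial energy density. The field equations, however, do not fix
the separation. We determine all the densities that can result. On an
asymptotically flat slab of spacetime with fall-off $r^{-q}$, $q>1/2$, a smooth
function is the energy density of a global, smooth, asymptotically Cartesian
tetrad if and only if it falls off as $r^{-2-2q}$ and integrates on each slice
to the ADM energy. No symmetry, weak-field or maximal-slicing assumption is
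made, and the observers can be kept arbitrarily close to rest in the slices.
In particular, the density can be made strictly positive everywhere exactly
when the total energy is positive. On closed slices the only restriction is
that its integral vanish.
\end{abstract}

\section{Introduction}

The energy of an ordinary classical field has two familiar properties: it is
described by a tensor, and its density is positive. For gravitation both are in
doubt. The Levi-Civita connection carries inertial and gravitational effects
together, and the densities built from it are only {\it pseudotensors}. As for
positivity, the well-known theorems \cite{pet} concern the total energy of an
isolated system, and not its distribution.

Teleparallel gravity answers the first difficulty. Building on M{\o}ller's
tetrad approach \cite{moller} and on the current found in Ref.~\cite{agp},
Aldrovandi, Guillen, Pereira and Vu \cite{source} argued that inertia can be
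assigned to a flat spin connection, and gravitation to its torsion. The
gravitational energy-momentum density is then a tensor. This presupposes a
choice, since the flat connection is not determined by the field equations.
The usual rule is to find it by switching gravity off \cite{kp}, but examples
in the Schwarzschild geometry show that the rule is ambiguous \cite{ekpt}.
Conditions at infinity do fix the global quantities. The total energy becomes
that of Arnowitt, Deser and Misner (ADM) \cite{maluf}, and Kr\v{s}\v{s}\'ak and
Stano \cite{ks} have recently argued that an $r^{-2}$ fall-off of the torsion
fixes the Euclidean Schwarzschild action. These results do not say how much of
the {\it density} is determined.

Nor do they say whether it can be positive. So and Nester \cite{so} found
positivity at leading order in small vacuum regions. The closest global result
is Nester's \cite{nester}, who obtained a non-negative Hamiltonian density on
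maximal slices by means of a special orthonormal frame and a special lapse.
Because of the lapse, this density is not the one defined in
Ref.~\cite{source}. Moreover, the frame exists only if a solution of a Dirac
equation has no zeros \cite{dmh}, a difficult question which has been answered
under additional hypotheses \cite{fns}.

The purpose of this paper is to settle both points. We shall find the exact set
of energy densities produced by all separations of inertia from gravitation.
For an isolated system it consists of {\it every} function with the appropriate
fall-off and the correct total. It therefore contains strictly positive
functions whenever the total energy is positive. To our knowledge, neither
statement has been obtained before. The argument borrows three ideas from
geometry: Gromov's convex integration \cite{gromov}, Nash's use of small and
rapid twists \cite{nash}, and Wilson's placement of modifications near disjoint
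cross-sections of a flow \cite{wilson}. The next section recalls the definition
of the density and the way it depends on the frame.

\section{Energy in Teleparallel Gravity}

Let spacetime be $M=I\times\Sigma$, where $I$ is an interval of time $t$ and
$\Sigma$ is a connected, oriented three-manifold without boundary. The slices of
constant $t$ are spacelike, with future unit normal $n$, volume form $\vol$ and
Hodge operator $\star$. All fields are smooth. If $I$ has endpoints, the fields
extend past them, and interiors are taken relative to $M$. We use the signature
$(-,+,+,+)$, with $\epsilon_{0123}=1$ and $k^2=8\pi G$. The indices $a,b,\dots$
run from 0 to 3, and $i,j,l$ are spatial.

A global, oriented and time-oriented orthonormal tetrad $h^a$, with dual basis
$h_a$, defines a separation of inertia from gravitation: the inertial connection
is the one that vanishes in this frame. We shall always represent a separation
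in this way. A local Lorentz transformation of $h^a$, with the inertial
connection kept equal to zero, thus leads to a {\it different} separation for
the same metric.

In such a frame the contortion is minus the Levi-Civita connection
$\Abol^{ab}$, and the superpotential is dual to the 2-form
\begin{equation}
S_a=\half\,\epsilon_{abcd}\,\Abol^{bc}\wedge h^d .
\label{S}
\end{equation}
The teleparallel field equation is then Sparling's form of Einstein's equation
\cite{sparling}. Writing $w^l=\half\epsilon_{ijl}\Abol^{ij}$ and
$b^i=\Abol^i{}_0$, the structure equations give for its energy component
\begin{equation}
dS_0=k^2(\jw+\mathcal T),\qquad
k^2\jw=w^i\wedge b^i\wedge h^0
-\half\epsilon_{ijl}\,(w^i\wedge w^j+b^i\wedge b^j)\wedge h^l .
\label{field}
\end{equation}
Here $\jw$ is the gravitational energy current of Refs.~\cite{agp,source},
written as a 3-form. The matter current $\mathcal T$ restricts on a slice to
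$T(h_0,n)\,\vol$, with $T$ the matter energy-momentum tensor.

{\it From now on all forms are pulled back to the slices}, so that $t$ is a
parameter on which $d$ does not act. The energy density $\rho$ of the tetrad is
defined by
\begin{equation}
k^2\rho\,\vol=dS_0 .
\label{rho}
\end{equation}
It includes gravitation and matter. In vacuum it is purely gravitational.

Under $h'^a=\Lambda^a{}_b\,h^b$ the Levi-Civita connection becomes
$\Lambda(\Abol-\Lambda^{-1}d\Lambda)\Lambda^{-1}$, so that
\begin{equation}
S'_a=\Lambda_a{}^b\left[S_b-\half\,\epsilon_{bcde}\,
(\Lambda^{-1}d\Lambda)^{cd}\wedge h^e\right].
\label{law}
\end{equation}
We shall mostly use transformations that fix $h^3$, whose pull-back we call
$\theta$. The rotation with $h'_1=\cos\varphi\,h_1+\sin\varphi\,h_2$ gives
\begin{equation}
S'_0=S_0-d\varphi\wedge\theta,\qquad
S'_1=\cos\varphi\,S_1+\sin\varphi\,S_2 .
\label{rot}
\end{equation}
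The boost with $h'_0=\cosh u\,h_0+\sinh u\,h_1$ gives
$S'_0=\cosh u\,S_0+\sinh u\,S_1$. Let us rotate by an angle $s$, apply this
boost, and rotate by $-s$. The result is a boost of rapidity $u$ in the
direction $\cos s\,h_1+\sin s\,h_2$. It is the identity wherever $u=0$, and it
changes $S_0$ by
\begin{equation}
\Delta S_0=(\cosh u-1)\,(S_0-ds\wedge\theta)
+\sinh u\,(\cos s\,S_1+\sin s\,S_2).
\label{boost}
\end{equation}
This formula is exact. The term in $ds$ is the Thomas precession. What will
matter most is that no derivative of $u$ appears.

\section{Passage to a Regular Frame}

Let $X$ be the curl of $\theta$, that is, the vector field tangent to the slices
with $\iota_X\vol=d\theta$. We call a point {\it regular} if at that point
\begin{equation}
\theta\wedge d\theta\neq0
\quad\text{and}\quad
d\theta,\ S_1,\ S_2\ \text{are linearly independent}.
\label{reg}
\end{equation}
We call a tetrad regular if $X$ has no zeros and the regular points are dense on
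each orbit of $X$. This section shows that such tetrads always exist.

Since oriented three-manifolds are parallelizable, there are {\it adapted}
tetrads, those with $h_0=n$. Take one, and let $C\subset M$ be a closed set,
possibly empty, on which $d\theta$ and $\star\theta$ are linearly independent.
First boost along $h_3$ with a positive rapidity. We take it so small, together
with its derivatives, that the condition on $C$ is preserved. Now $|\theta|>1$.
Every 1-form $\theta'$ close enough to $\theta$ is therefore the pull-back of a
unit spacelike covector close to $h^3$, whose normal component has modulus
$(|\theta'|^2-1)^{1/2}$. Orthonormalizing the other three legs gives a nearby
tetrad. We may consequently vary $\theta$ freely.

To remove the zeros of $X$ we use Gromov's theorem \cite{gromov}. An open
condition on the first jet of a section is called ample if it has the following
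property: when the value and the derivatives along a hyperplane are fixed, each
connected component of the allowed values of the remaining derivative has the
whole space as its convex hull. A formal solution is a field of allowed jets,
not necessarily the jets of a section. The theorem states that, for an ample
condition, a formal solution which is genuine near a closed set can be replaced
by a genuine solution. The latter agrees with the underlying section near that
set, and approximates it within any positive continuous tolerance.

The condition $d\theta\ne0$ is ample. Indeed, varying the derivative transverse
to a hyperplane $\ker\zeta$ adds $\zeta\wedge\nu$ to $d\theta$, with $\nu$
arbitrary. If $\zeta$ vanishes on the slice, either all values of $\nu$ are
allowed or none is. Otherwise the forbidden values, if there are any, form an
affine subspace of codimension two. For a formal solution we replace the
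antisymmetric part $d\theta$ of the jet by
\[
c\,d\theta+(1-c)\star\theta .
\]
Here $c$ is a cut-off function, equal to 1 near $C$ and supported where the two
forms are independent. This 2-form has no zeros. We conclude:

\medskip\noindent
{\bf (A)} {\it An adapted tetrad can be uniformly approximated by tetrads for
which $X$ has no zeros. On $C$ the change is only a boost, which can be taken as
small and as rapidly decreasing as desired, together with its derivatives.}
\medskip

The rest is a matter of general position. Let $\lambda=(\lambda^A)$ be finitely
many functions on a manifold of dimension at most four. Let a vector field $X$
and a function $F$ depend smoothly on the point, on $\lambda$ and on
$\partial\lambda$, and consider only jets with $X\ne0$. Suppose that $F$ is a
polynomial of bounded degree in $\partial\lambda$, and is never the zero
polynomial.

Assume that, for some $\lambda$, $F$ vanishes along a segment of an orbit of
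$X$. Take the largest $m$ such that all the derivatives of $F$ of order at most
$m$ with respect to the variables $\partial\lambda$ vanish along the segment.
One of those of order $m$, say $F_*$, has
$\partial F_*/\partial(\partial\lambda)\ne0$ at some point of the segment. At
that point
\begin{equation}
F_*=XF_*=X^2F_*=X^3F_*=X^4F_*=0 .
\label{five}
\end{equation}
For $p\geq1$, the term of highest order in $X^pF_*$ is
\[
X^{\mu_1}\cdots X^{\mu_p}\,
\frac{\partial F_*}{\partial\lambda^A{}_{,\nu}}\,
\lambda^A{}_{,\nu\mu_1\dots\mu_p}.
\]
This is a non-zero linear form in the derivatives of order $p+1$, which do not
occur in the preceding equations. Where
$\partial F_*/\partial(\partial\lambda)\ne0$, Eqs.~(\ref{five}) thus define a
submanifold of codimension five in the space of 5-jets. By Thom's transversality
theorem \cite{gg}, an arbitrarily small perturbation of $\lambda$ makes its jet
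avoid countably many such submanifolds. As the theorem is proved by local
perturbations, the perturbation and its derivatives can also be made to decrease
as fast as desired at infinity. After it, $F\ne0$ on a dense subset of every
orbit.

We apply this to $\Lambda=\exp\lambda$, with $F$ the product of
$\star(\theta\wedge d\theta)$ and the determinant of $(d\theta,S_1,S_2)$. We must
check that $F$ is never the zero polynomial. At a given point, the derivatives
of $\Lambda$ give arbitrary values to the pulled-back forms $\Abol^{ab}$. Since
$h^1$ and $h^2$ remain independent on a spacelike slice, we can choose
$\Abol^{31}$ and $\Abol^{32}$ so that $d\theta=-\Abol^3{}_b\wedge h^b$ satisfies
$\theta\wedge d\theta\ne0$. The 2-forms $\nu\wedge\theta$ then make up a
complement of $d\theta$. By Eq.~(\ref{S}), $\Abol^{02}$ and $\Abol^{01}$ add
arbitrary forms of this kind to $S_1$ and $S_2$ respectively, without changing
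$d\theta$. Hence (\ref{reg}) can be satisfied, and we have shown:

\medskip\noindent
{\bf (B)} {\it A tetrad for which $X$ has no zeros can be made regular by an
arbitrarily small and rapidly decreasing local Lorentz transformation.}

\section{Rotations Versus Boosts}

Take now a regular tetrad and an arbitrary 2-form $\beta$. We wish to change
$dS_0$ by exactly $d\beta$. According to Eq.~(\ref{rot}), a rotation changes it by
\begin{equation}
d\varphi\wedge d\theta=X(\varphi)\,\vol .
\label{transport}
\end{equation}
Rotations therefore carry energy along the orbits of $X$. The boosts
(\ref{boost}) will carry it from one orbit to another. Neither of them alters
$\theta$, so the orbits stay fixed throughout.

By a {\it box} we mean a closed coordinate cube $Q$, with coordinates
$(t,y^1,y^2,z)$, in which $X$ is a positive multiple of $\partial_z$. Its
{\it base} is the cube of the variables $(t,y)$. Since $d\theta$ is closed and
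annihilates $X$, we have $d\theta=m(t,y)\,dy^1\wedge dy^2$ with $m\ne0$. To a
2-form $\gamma$ supported in the interior of $Q$ we associate a 1-form on the
base,
\begin{equation}
\overline\gamma=\int\iota_z\gamma\;dz ,
\end{equation}
where $\iota_z$ is contraction with $\partial_z$ and the coefficients are
integrated.

Write $\gamma=dz\wedge(\gamma_1dy^1+\gamma_2dy^2)+\gamma_3\,dy^1\wedge dy^2$.
Then $d\gamma=f\,dz\wedge dy^1\wedge dy^2$, with
$f=\partial_z\gamma_3-\partial_1\gamma_2+\partial_2\gamma_1$. If
$\overline\gamma=0$, the integral of $f$ along each $z$-line vanishes.
Consequently
\begin{equation}
\overline\gamma=0\quad\Longrightarrow\quad
d\gamma=d\varphi\wedge d\theta,\qquad
\varphi=\frac1m\int_{-\infty}^z f\,dz',
\label{phi}
\end{equation}
with $\varphi$ supported in the interior of $Q$. The boosts are thus needed only
to produce a prescribed value of $\overline{\Delta S_0}$.

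Let $P$ be a {\it cross-section}, that is, the part of a level set of $z$ lying
over a closed subcube of the base. Suppose that $P$ is interior to $Q$ and
consists of regular points. Let $\xi=\xi_1dy^1+\xi_2dy^2$ be supported in the
interior of its base. By (\ref{reg}), $\theta_z=\theta(\partial_z)$ has a
constant sign on $P$, and the 1-forms $\iota_zS_1$ and $\iota_zS_2$ are
independent there. Thicken $P$ in the $z$ direction. Within the thickening,
choose six non-negative functions of $z$ with unit integrals and disjoint
supports, denoted $\kappa_{i+},\kappa_{i-},\kappa_i$, where for the moment
$i=1,2$ and is not summed. If the thickening is thin enough, $\theta_z$ keeps
its sign in it, and
\begin{equation}
\int\kappa_1\,\iota_zS_1\,dz,\qquad \int\kappa_2\,\iota_zS_2\,dz
\label{basis}
\end{equation}
are independent at each point of the base of $P$. We apply one boost in each of
the six layers. Their supports being disjoint, their effects add.

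The first four boosts give $\xi$ approximately. Let $c(t,y)$ be a cut-off
function, equal to 1 on the support of $\xi$ and supported in the interior of
the base of $P$. Put $p_{i\pm}=\half(c\pm\xi_i)$, so that
$p_{i+}^2-p_{i-}^2=\xi_i$. In the layer of $\kappa_{i\pm}$ take
\begin{equation}
u=\frac{\varepsilon\,p_{i\pm}\,\kappa_{i\pm}}
{\left(\half\int|\theta_z|\,\kappa_{i\pm}^2\,dz\right)^{1/2}},
\qquad
s=\pm\,\mathrm{sign}(\theta_z)\,\frac{y^i}{\varepsilon^2}.
\label{twist}
\end{equation}
Since $\iota_z(-ds\wedge\theta)=\theta_z\,ds$, the Thomas term of
Eq.~(\ref{boost}) contributes $\pm p_{i\pm}^2\,dy^i+O(\varepsilon^2)$ to
$\overline{\Delta S_0}$. The other terms are uniformly $O(\varepsilon)$. The four
layers together therefore give $\xi-e$. The error $e$ is smooth, uniformly
$O(\varepsilon)$, and zero outside the support of $c$.

The last two boosts remove the error exactly. In the layer of $\kappa_i$ take
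$u=a_i(t,y)\,\kappa_i$, with $s=0$ for $i=1$ and $s=\pi/2$ for $i=2$. We need
\begin{equation}
\sum_{i=1}^2\int\Big[\big(\cosh(a_i\kappa_i)-1\big)\,\iota_zS_0
+\sinh(a_i\kappa_i)\,\iota_zS_i\Big]dz=e .
\label{alg}
\end{equation}
No derivative of $a_i$ occurs, so at each $(t,y)$ these are two ordinary
equations for two numbers. The left-hand side vanishes at $a=0$, and its
derivatives there are the independent forms (\ref{basis}). The base being
compact, the implicit function theorem gives a unique small solution for all
sufficiently small $\varepsilon$. This solution is smooth, is $O(\varepsilon)$,
and vanishes wherever $e$ does. Notice that the derivatives of $e$ need not be
small. We have found:

\medskip\noindent
{\bf (C)} {\it There is a boost fixing $h^3$, of arbitrarily small rapidity and
supported arbitrarily near $P$, for which $\overline{\Delta S_0}=\xi$.}
\medskip

It remains to assemble these local operations. Cover $M$ by the interiors of a
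locally finite sequence of boxes $Q$, with a subordinate partition of unity
$\psi_Q$. We choose cross-sections for one box after another. On each $z$-line of
$Q$ the regular points form a dense open set. The cross-sections already chosen
are compact and transverse to $X$, so they meet the line in finitely many points.
Each line meeting the support of $\psi_Q$ therefore crosses the interior of a
small regular cross-section that avoids the earlier ones. This remains true when
the cross-section is moved slightly in $z$. By compactness, finitely many of
them, placed at distinct heights, have bases whose interiors cover the
projection of that support. We obtain a locally finite family of disjoint
cross-sections, and we give them disjoint neighborhoods, each inside its own box.

Put $\beta_Q=\psi_Q\beta$. By a partition of unity on the base, split
$\overline{\beta_Q}$ into pieces supported over the cross-sections of $Q$, and
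apply (C) to each piece. All the boosts have disjoint supports. Together they
change $S_0$ by $\sum_Q\gamma_Q$, where $\gamma_Q$ is supported in the interior
of $Q$ and $\overline{\gamma_Q}=\overline{\beta_Q}$. Equation (\ref{phi}) gives
functions $\varphi_Q$ with $d(\beta_Q-\gamma_Q)=d\varphi_Q\wedge d\theta$. We
finally rotate the boosted tetrad by $\varphi=\sum_Q\varphi_Q$. By
Eq.~(\ref{transport}),
\begin{equation}
dS'_0=dS_0+\sum_Qd\gamma_Q+d\varphi\wedge d\theta=dS_0+d\beta ,
\label{goal}
\end{equation}
as required.

Now, a 3-form on a connected open three-manifold is always exact. On a closed
one it is exact if and only if its integral vanishes. A compactly supported
3-form with zero integral has a compactly supported primitive. In each case the
primitive can be chosen to depend smoothly on parameters, by reduction to
coordinate cubes as in Ref.~\cite{moser}. Given a function $\rho_*$, we start
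from the regular tetrad supplied by (A) and (B), and solve
$d\beta=k^2(\rho_*-\rho)\,\vol$. Equation (\ref{goal}) and Stokes' theorem then
give our first result.

\medskip\noindent
{\bf Theorem 1.} {\it If $\Sigma$ is closed, a smooth function on $M$ is the
energy density of a global smooth tetrad if and only if its integral over each
slice vanishes. If $\Sigma$ is not compact and no condition is imposed at
infinity, every smooth function is such a density. In both cases the rapidity of
$h_0$ relative to $n$ can be kept below any given positive number.}

\section{Isolated Systems}

For an isolated system the tetrad must become inertial at infinity, and the
construction has to respect this. Let $I$ be compact. Let $\Sigma$ be the union
of a compact set and finitely many ends, each being the exterior of a ball in
$\mathbb R^3$, with oriented coordinates $x^i$ and $r=|x|$. We write
$f=O(r^{-p})$ when, for every $N$, the derivatives of $f$ of order $N$ in
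$(t,x)$ are bounded by a constant times $r^{-p-N}$. We assume that on each end
\begin{equation}
g_{\mu\nu}=\eta_{\mu\nu}+O(r^{-q}),\qquad T_{\mu\nu}=O(r^{-2-2q}),
\qquad q>\half .
\label{af}
\end{equation}
A tetrad is {\it asymptotically Cartesian} if
$h^a{}_\mu=\delta^a_\mu+O(r^{-q})$ on each end. In the usual case $q=1$, all the
components of its torsion are $O(r^{-2})$. We denote by $E$ the sum of the ADM
energies of the ends.

For such a tetrad, Eq.~(\ref{field}) shows that $\rho=O(r^{-2-2q})$. Writing
$h^i=dx^i+e_{ij}\,dx^j$ on a slice, Eq.~(\ref{S}) gives
\[
S_0=(\partial_je_{ji}-\partial_ie_{jj})\star dx^i+O(r^{-1-2q}).
\]
The antisymmetric part of $e_{ij}$ contributes a curl, which has no flux. The
symmetric part is $\half(g_{ij}-\delta_{ij})+O(r^{-2q})$, and yields the ADM
integrand. We recover in this way the known \cite{maluf} necessary conditions
\begin{equation}
\rho=O(r^{-2-2q}),\qquad \int_\Sigma\rho\,\vol=E\quad\text{on each slice}.
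\label{nec}
\end{equation}
Let now $\rho_*$ be any smooth function satisfying them. To realize it, we shall
arrange for the construction of the last section to look the same at all large
scales.

We first need a model. Consider real functions $\alpha_1,\alpha_2,\chi_1,\chi_2$
on $\mathbb R^3\setminus\{0\}$, each obeying $f(2x)=2^{-q}f(x)$, and put
$\alpha=\alpha_1dx^1+\alpha_2dx^2$. The model for $(\theta;d\theta,S_1,S_2)$ is
\begin{equation}
(dx^3;\ d\alpha,\ -d\chi_2\wedge dx^3,\ d\chi_1\wedge dx^3).
\label{model}
\end{equation}
It satisfies (\ref{reg}) wherever
\[
F=(\partial_1\alpha_2-\partial_2\alpha_1)
(\partial_1\chi_1\,\partial_2\chi_2-\partial_2\chi_1\,\partial_1\chi_2)\ne0 .
\]
Start with $\chi_1=\chi_2=0$ and $\alpha_1+i\alpha_2=(r+ix^3)^{-q}$. Then
\[
\partial_3(\alpha_1+i\alpha_2)=-q\,(r+ix^3)^{-q-1}(x^3/r+i)\ne0 ,
\]
so $d\alpha$ is everywhere independent of $dx^1\wedge dx^2$. Multiplied by $r^q$,
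the four functions are defined on the compact quotient of
$\mathbb R^3\setminus\{0\}$ by $x\mapsto2x$. The argument based on
Eqs.~(\ref{five}) applies on this quotient. After a small perturbation, which
preserves the independence just noted, $F\neq0$ on a dense subset of each orbit
of the curl of $\alpha$.

On the quotient, choose for this model finitely many boxes, with partitions of
unity, disjoint thickened cross-sections, cut-off functions and profiles
$\kappa$, as in Section 4. None of these choices involves $\beta$. Lift them to
$\mathbb R^3\setminus\{0\}$ and take them to be independent of $t$, so that each
box and each cross-section extends over all of $I$.

We next build a tetrad that follows the model. There is an adapted,
asymptotically Cartesian tetrad: since $\pi_2(SO(3))=0$, a global oriented triad
can be deformed into the coordinate one on each end and then orthonormalized.
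Let $L$ be a large constant. Far out on each end, and with a cut-off, rotate this
tetrad by the exponential of the generator that sends $h^3$ to
$L(\alpha_1h^1+\alpha_2h^2)$. For $L$ large, $d\theta$ and $\star\theta$ are then
independent outside a compact set, by Eq.~(\ref{scaled}) below. Apply (A), with
$C$ such an exterior region. Then boost with rapidity vector
$L(\chi_1,\chi_2,0)$, cut off so that it acts only where it is as small as we
wish. This leaves $\theta$ unchanged. Finally, apply (B). The resulting tetrad
is regular and asymptotically Cartesian. Let $\rho$ be its density.

For $R$ a large power of 2, put $\delta=LR^{-q}$. Use $(t/R,x/R)$ as coordinates
on an annulus of size $R$, and divide $\theta$ and $S_a$ by $R$. Expanding
Eq.~(\ref{law}), we find $\theta=dx^3+O(\delta)$, $S_0=O(\delta)$ and
\begin{equation}
\delta^{-1}(d\theta,\,S_1,\,S_2)=
(d\alpha,\,-d\chi_2\wedge dx^3,\,d\chi_1\wedge dx^3)+O(L^{-1}+\delta).
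\label{scaled}
\end{equation}
These estimates hold in every $C^N$ norm, with constants independent of $L$ and
$R$. The term $L^{-1}$ comes from the initial tetrad, and the term $\delta$ from
the nonlinear part of the transformations. The perturbations in (A) and (B) are
taken too small to affect the estimates.

We fix $L$ large, and then a large lower bound for $R$. Each model box beyond
that scale becomes a box for the true field $X$ after a small adjustment, in
which $t$ and $z$ are kept and the $y^i$ are made constant along the true orbits.
The covering and disjointness properties persist. The quantities $|\theta_z|$,
$|m|/\delta$, and the modulus of the determinant of (\ref{basis}) divided by
$\delta^2$, have positive lower bounds independent of $R$ where they are used.
The remaining compact part of $M$ is covered by finitely many further boxes,
whose cross-sections are chosen to avoid the previous ones. This requires
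thinning only finitely many layers.

We can now choose $\beta$. On an end, write $k^2(\rho_*-\rho)\,\vol=f\,d^3x$.
Since $f=O(r^{-2-2q})$ and $q>\half$, this form has the primitive
\[
-\Big(\int_r^\infty f\,r'^2\,dr'\Big)\,d\Omega ,
\]
where $d\Omega$ is the area form of the unit sphere. Its Cartesian components
are $O(r^{-1-2q})$, so it has no flux at infinity. Cut these primitives off and
subtract their derivatives from $k^2(\rho_*-\rho)\,\vol$. What remains has compact
support and, by (\ref{nec}), zero integral on each slice. There is therefore a
global $\beta=O(r^{-1-2q})$ with $d\beta=k^2(\rho_*-\rho)\,\vol$. When it is
rescaled in the same way as $S_0$, the form $\beta/\delta^2$ is bounded in every
$C^N$ norm, uniformly in $R$.

Apply the construction of Section 4, writing $u=\delta\,\hat u$ in the distant
boxes. Equation (\ref{boost}) becomes
\begin{equation}
\frac{\Delta S_0}{\delta^2}=
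\frac{\cosh\delta\hat u-1}{\delta^2}\,(S_0-ds\wedge\theta)
+\frac{\sinh\delta\hat u}{\delta}
\Big(\cos s\,\frac{S_1}{\delta}+\sin s\,\frac{S_2}{\delta}\Big).
\end{equation}
The two scalar coefficients are smooth in $(\delta,\hat u)$, including at
$\delta=0$. They equal $\half\hat u^2+O(\hat u^4)$ and $\hat u+O(\hat u^3)$,
uniformly for $\delta\le1$. The derivation of (C) thus applies to $\hat u$, with
$\beta/\delta^2$ in place of $\beta$. There are only finitely many model boxes,
all the data are uniformly bounded, and the lower bounds above are uniform. A
{\it single} value of $\varepsilon$ therefore serves for all distant boxes.

With this value fixed, Eq.~(\ref{twist}) and implicit differentiation of the
rescaled Eq.~(\ref{alg}) bound $\hat u$ and $s$ in every $C^N$ norm, uniformly in
$R$. In Eq.~(\ref{phi}) the integrand is then $O(\delta^2)$, while $|m|$ is at
least a constant times $\delta$. Hence $\varphi=O(\delta)$ in every $C^N$ norm.
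In the original coordinates, the whole transformation is $\Lambda=1+O(r^{-q})$.
The final tetrad is thus asymptotically Cartesian, and by Eq.~(\ref{goal}) its
density is $\rho_*$. This proves the main result.

\medskip\noindent
{\bf Theorem 2.} {\it On an asymptotically flat slab satisfying (\ref{af}), a
smooth function is the energy density of a global, smooth, asymptotically
Cartesian tetrad if and only if it satisfies (\ref{nec}). The rapidity of $h_0$
relative to $n$ can be kept below any given positive number.}
\medskip

Positivity follows at once. Let $f_0$ be a positive function on $\Sigma$, equal
to $e^{-r}$ far out on the ends. The function $\rho_*=Ef_0/\int f_0\,\vol$
satisfies (\ref{nec}), and it is positive if $E$ is. The converse is clear from
(\ref{nec}).

We can also isolate the gravitational part, $\rho-T(h_0,n)$. Put $\mu=T(n,n)$,
and suppose that $E>\int\mu\,\vol$ on each slice. We may then take
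$\rho_*=\mu+f_1$, with $f_1$ positive and bounded below on the ends by a positive
multiple of $r^{-2-2q}$. By (\ref{af}), $|T(h_0,n)-\mu|<f_1$ everywhere when the
rapidity is small enough. We have thus obtained:

\medskip\noindent
{\bf Corollary.} {\it An asymptotically Cartesian tetrad with $\rho>0$ everywhere
exists if and only if $E>0$ on each slice. If $E>\int\mu\,\vol$ on each slice,
the gravitational part of the density can itself be made positive everywhere.}
\medskip

According to the positive energy theorem \cite{pet}, the dominant energy
condition implies $E>0$ unless the slice is a hypersurface of Minkowski
spacetime. Every non-flat isolated system of the kind considered here that obeys
this condition has, therefore, a strictly positive teleparallel energy density.

\section{Final Remarks}

The separation of inertia from gravitation described in Ref.~\cite{source} makes
the gravitational energy tensorial. We have seen that, for an isolated system of
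positive energy, the separation can also be chosen to make the density positive,
on all the slices of a slab at once. The usual frames need not have this
property. For the Schwarzschild exterior in isotropic coordinates, the adapted
tetrad $h^i=(1+GM/2r)^2dx^i$ gives $dS_0=-G^2M^2r^{-4}\,d^3x$, which is negative
everywhere. By the corollary, the complete Einstein--Rosen bridge carries smooth
tetrads whose purely gravitational density is everywhere positive.

The same theorem fixes the limits of the tensorial definition. Apart from its
fall-off, the only property of the density shared by all asymptotically
Cartesian separations is its integral. The whole energy can, for example, be
placed in an arbitrarily small ball far from the sources. The fall-off of the
torsion proposed in Ref.~\cite{ks} for the action does not prevent this, since
for $q=1$ all our tetrads obey it. Neither does the bare requirement that the
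frame become inertial when gravitation is switched off. Our tetrads differ from
the initial one by finitely many factors $\exp\lambda$. If the initial tetrad
belongs to a family that becomes inertial as a parameter goes from 1 to 0,
multiplying each $\lambda$ by this parameter gives such a family for the final
tetrad as well.

Our results concern the energy density alone. They do not prescribe the momentum
density, the energy flux or the stresses, and we do not know whether the full
tensor can be made to satisfy the dominant energy condition. It should also be
noted that, although the observers move slowly, the gradients of their
velocities and the rotations of their axes need not be small. Any use of the
teleparallel density as a local observable, classical or quantum, will have to
rest on a further condition that restricts the frame in the interior of
spacetime.

\end{document}
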